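\documentclass[12pt,reqno]{amsart}

\usepackage[centering,margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{nThm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{cons}[Thm]{Construction}
\newtheorem{nota}[Thm]{Notation}
\newtheorem{rmk}[Thm]{Remark}
\newtheorem*{nrmk}{Remark}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\vUlt}{\mathsf{vUlt}}
\newcommand{\vSh}{\mathfrak{sh}}
\newcommand{\vpt}{\mathfrak{pt}}
\newcommand{\ev}{\mathsf{ev}}
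\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\ultrato}{\rightsquigarrow}
\newcommand{\res}[1]{{\upharpoonright{#1}}}

\title{Conceptual completeness via germs of ultrasheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof that a topos with enough points is equivalent to the category of ultrasheaves on its virtual ultracategory of points, a theorem of Saadia, Hamad, and van Gool--Marqu\`es--Tarantino. We show that every element of an ultrasheaf extends to a local section, uniquely up to shrinking. This says that the counit of the evaluation adjunction is invertible, and the theorem follows formally, for arbitrary classes of points. The proof uses no topological groupoids, no descent, and no theory of \'etale spaces.
\end{abstract}
\maketitle

Besides the usual maps between points of a topos $\E$, one can consider maps from a point into an ultraproduct of points, although this ultraproduct need not be a point itself. These \emph{ultraarrows} make any class $X$ of points into a \emph{virtual ultracategory} $\vpt(\E;X)$. The stalks of an object of $\E$ form an \emph{ultrasheaf} on it, that is, a family of sets on which ultraarrows act. Our purpose is to give a short proof of the following theorem \cite[Theorem 8.3]{Saa}.

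\begin{nThm}
Let $X$ be any class of points of a topos $\E$. The evaluation functor
\[\ev:\E\longrightarrow\vUlt(\vpt(\E;X),\Set)\]
is, up to equivalence, the inverse image of the smallest subtopos $\E_{\res X}\hookrightarrow\E$ containing $X$. In particular, if $\E$ has enough points, then $\E\simeq\vUlt(\vpt(\E),\Set)$.
\end{nThm}

We deduce it from a local statement (Theorem \ref{thm:germs}), which computes the fibers of an ultrasheaf by the usual formula for stalks.

\begin{nThm}
Let $X$ be small, let $(U_p,u_p)_{p\in P}$ be a neighborhood basis of a point $x\in X$, and let $A$ be an ultrasheaf. Evaluation at the $u_p$ gives a bijection
\[\colim_{p\in P}\Hom(\ev(U_p),A)\stackrel{\sim}\longrightarrow A_x.\]
\end{nThm}

\subsection*{Similar works}
The reconstruction theorem was found independently in \cite{Saa}, \cite{Ham} and \cite{GMT}. The first two proofs represent $\E$ by a topological groupoid, following \cite{BM}, and reduce to a separate proof for topological spaces. The third, which simplifies Makkai's original argument, avoids groupoids and is the most elementary earlier proof known to us. It develops a theory of \'etale spaces over virtual ultracategories, identifies them with ultrasheaves, shows that they form an infinitary pretopos, and then proves that $\ev$ is full on subobjects and covering. Along the way it uses the right Ore condition for the category of ultrafilters. None of these steps occurs below.

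Several of our ingredients are borrowed. The closest antecedent of Section \ref{sec:germs} is Saadia's characterization of \'etale maps of spaces \cite[Theorem 2.11]{Saa}, which extends \cite[Section 3.4]{Lurie}. There too a section is glued over a compact set of ultrafilters and then shown to be continuous near the given point. Summing counterexamples along an ultrafilter is the classical iterated limit argument, as in \cite{Barr}. Ultraarrows are built from directed systems of neighborhoods in \cite{GMT}; see also the ``merging'' of \cite{SY}. Lemma \ref{lem:glue} is a passage from ultrafilters to a filter, a phenomenon studied in general by Saadia and Tarantino \cite{ST}. The colimit displayed above is the formula for the interior operator of an ionad given by a basis \cite{Garner}. Our contribution is to run the gluing argument on an index set (Construction \ref{cons:S}) for which it proves the theorem for all topoi at once. No result of the works just cited is used in the proof.

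\tableofcontents

\section*{Introduction}

\subsection{Conceptual completeness}
Makkai \cite{Makkai} showed that a small pretopos can be recovered from its category of models equipped with ultraproducts, and Lurie \cite{Lurie} extended this to coherent topoi; a recent condensed treatment of the coherent case is \cite{MY}. For a general topos the ultraproduct operation is lost, and only the maps into ultraproducts remain. This parallels the passage from compact Hausdorff spaces, where ultrafilters have unique limits, to general spaces, where convergence is only a relation \cite{Barr}. The hard part of the reconstruction is to produce something local, namely a section over a neighborhood, from data given one ultrafilter at a time.

\subsection{The idea of the proof}
Let $A$ be an ultrasheaf and $a\in A_x$. We look for a neighborhood $U_p$ of $x$ and for an element of $A_y$ attached to each point $y$ and each $v\in y(U_p)$. We do not know in advance which $p$ will work, so we treat them all together and form the set $S$ of triples $(p,y,v)$.

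An ultrafilter $\mu$ on $S$ along which $p$ tends to infinity determines an ultraarrow out of $x$, which sends $a$ to some $\mu$-family $a_\mu$. By compactness, a single partial function $b$ on $S$ represents all the $a_\mu$. Composing ultraarrows then shows that $b(p,-,-)$ is a morphism of ultrasheaves for all large $p$.

\begin{nrmk}
The simplification comes from keeping $p$ as a coordinate. An ultraarrow $r$ out of $x$ is in general not determined by its value on one $u_p$. Working over a fixed $U_p$, one would have to prove that $A(r)(a)$ depends only on $r(u_p)$, and then reconcile the values coming from different index sets. On $S$ the ultrafilter determines the ultraarrow, so neither problem arises.
\end{nrmk}

\subsection*{Structure of the paper}
Section \ref{sec:defs} recalls the definitions. Section \ref{sec:nbhd} constructs the set $S$ and its ultraarrows. Section \ref{sec:germs} is the core of the proof and establishes the stalk formula. Section \ref{sec:reconstruction} derives the reconstruction theorem.

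\subsection*{Conventions}
As in \cite{Saa}, we assume the axiom of choice and one universe. Ultrafilters live on small sets, and a class may be large. Topoi are Grothendieck topoi, and a point is identified with its inverse image $x:\E\to\Set$. Repetitions are allowed in a class of points, and the class is \emph{separating} if its members jointly reflect isomorphisms.

We use the following textbook results.
\begin{enumerate}
\item A family of subsets with the finite intersection property is contained in an ultrafilter. In particular, a directed poset has a \emph{final} ultrafilter, one containing every set $\{p: p\geq q\}$.
\item The set $\beta(S)$ of ultrafilters on $S$ is compact for the topology generated by the clopen sets $\{\mu:T\in\mu\}$, for $T\subseteq S$.
\item A functor from a topos to a locally small category that preserves small colimits has a right adjoint (the special adjoint functor theorem \cite[V.8]{CWM}).
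\item A geometric morphism factors, essentially uniquely, as a surjection followed by an embedding, and a topos has only a small set of subtopoi \cite[A4.2, A4.4]{Elephant}.
\end{enumerate}

\section{Ultraarrows and ultrasheaves}\label{sec:defs}

In this section we spell out the definitions of \cite[Sections 1, 4 and 5]{Saa} in the only case we need.

\begin{nota}
Let $\mu$ be an ultrafilter on $S$. Its members are called \emph{$\mu$-large}, and a property holds \emph{for $\mu$-all $s$} if it holds on a $\mu$-large set. A \emph{$\mu$-family} $(a_s)_{s:\mu}$ is a family defined for $\mu$-all $s$, taken up to equality for $\mu$-all $s$. An equation between $\mu$-families always includes the assertion that both sides are defined. The \emph{ultraproduct} $\int_{s:\mu}A_s$ is the set of $\mu$-families with $a_s\in A_s$.

A \emph{map of ultrafilters} $h:\nu\to\mu$ is a $\nu$-family $(h(i))_{i:\nu}$ in $S$ with $h_*\nu=\mu$. It induces the \emph{reindexing} $h^\#(a_s)_{s:\mu}\coloneqq(a_{h(i)})_{i:\nu}$.

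Given ultrafilters $\nu_s$ on sets $T_s$, the \emph{sum} $\sum_{s:\mu}\nu_s$ is the ultrafilter on $\bigsqcup_sT_s$ whose large sets are those with $\nu_s$-large trace on $T_s$ for $\mu$-all $s$. We identify a family $(a_{s,t})$ indexed by the sum with the iterated family $((a_{s,t})_{t:\nu_s})_{s:\mu}$.
\end{nota}

\begin{defn}
Let $X$ be a class of points of a topos $\E$. The virtual ultracategory $\vpt(\E;X)$ has the members of $X$ as objects. An \emph{ultraarrow} $f:x\ultrato(y_s)_{s:\mu}$ is a family of maps
\[f:x(E)\longrightarrow\int_{s:\mu}y_s(E),\]
natural in $E\in\E$. There are three operations on ultraarrows.
\begin{enumerate}
\item The \emph{identity} $\id_x$ is indexed by the ultrafilter $\star$ on a singleton.
\item The \emph{reindexing} of $f$ along $h:\nu\to\mu$ is $h^\#f\coloneqq h^\#\circ f:x\ultrato(y_{h(i)})_{i:\nu}$.
\item The \emph{composite} $(f_s)_{s:\mu}\circ f$ of $f$ with ultraarrows $f_s:y_s\ultrato(z_{s,t})_{t:\nu_s}$ is indexed by $\sum_{s:\mu}\nu_s$. If $f(e)=(e_s)_{s:\mu}$, it sends $e$ to $(f_s(e_s))_{s:\mu}$.
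\end{enumerate}
The \emph{diagonal} $\delta_\lambda:x\ultrato(x)_{i:\lambda}$ is the reindexing of $\id_x$ along $\lambda\to\star$. It sends each element to a constant family. When $X$ consists of all points we write $\vpt(\E)$.
\end{defn}

\begin{defn}
An \emph{ultrasheaf} $A$ on $X$ consists of a set $A_x$ for each $x\in X$ and a map $A(f):A_x\to\int_{s:\mu}A_{y_s}$ for each ultraarrow $f:x\ultrato(y_s)_{s:\mu}$, such that:
\begin{enumerate}
\item $A(\id_x)$ is the identity;
\item $A(h^\#f)=h^\#\circ A(f)$;
\item if $A(f)(a)=(a_s)_{s:\mu}$, then $A((f_s)_{s:\mu}\circ f)(a)=(A(f_s)(a_s))_{s:\mu}$.
\end{enumerate}
A \emph{morphism} $\sigma:A\to B$ is a family of maps $\sigma_x:A_x\to B_x$ such that
\begin{equation}\label{eq:morphism}
A(f)(a)=(a_s)_{s:\mu}\quad\Longrightarrow\quad B(f)(\sigma_x(a))=(\sigma_{y_s}(a_s))_{s:\mu}.
\end{equation}
The resulting category is $\vUlt(\vpt(\E;X),\Set)$, which we abbreviate to $\vSh(X)$. The \emph{evaluation functor} $\ev:\E\to\vSh(X)$ is given by $\ev(E)_x\coloneqq x(E)$, each ultraarrow acting by its component at $E$.
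\end{defn}

By the first two axioms, $A(\delta_\lambda)(a)$ is the constant family $(a)_{i:\lambda}$. Note also that a morphism with bijective components is invertible, and that $\vSh(X)$ is locally small when $X$ is small.

\begin{lem}\label{lem:cocont}
The functor $\ev$ preserves small colimits.
\end{lem}
\begin{proof}
Let $E=\colim_kE_k$, and let $(\sigma^k:\ev(E_k)\to A)$ be a cocone. Points preserve colimits, so the $\sigma^k_x$ induce unique maps $\sigma_x:x(E)\to A_x$. Every element of $x(E)$ comes from some $x(E_k)$. It therefore satisfies \eqref{eq:morphism}, because $f$ is natural and $\sigma^k$ is a morphism.
\end{proof}

\section{Neighborhoods of a point}\label{sec:nbhd}

In this section we describe the ultraarrows out of a point $x$ in terms of its neighborhoods. The first lemma is the standard pro-representability of points (compare \cite[IV.6.8]{SGA4}).

\begin{defn}
A \emph{neighborhood basis} of $x$ consists of a small directed poset $P$, a diagram $(U_p)_{p\in P}$ in $\E$ with maps $U_p\to U_q$ for $p\geq q$, and compatible elements $u_p\in x(U_p)$, such that for every $E\in\E$ the map
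\[\colim_{p\in P}\E(U_p,E)\longrightarrow x(E),\qquad k\longmapsto x(k)(u_p)\]
is bijective. For a point $y$ and $p\geq q$, we write $v^q\in y(U_q)$ for the image of $v\in y(U_p)$.
\end{defn}

\begin{lem}\label{lem:basis}
Every point has a neighborhood basis.
\end{lem}
\begin{proof}
Let $(G_d,e_d)_{d\in D}$ list the pairs with $G_d$ in a fixed small generating set of $\E$ and $e_d\in x(G_d)$. Let $P$ be the set of pairs $p=(I,U_p)$, where $I\subseteq D$ is finite and $U_p$ is a subobject of $\prod_{d\in I}G_d$ such that $u_p\coloneqq(e_d)_{d\in I}$ lies in $x(U_p)$. Put $(I,U)\geq(J,V)$ if $I\supseteq J$ and the projection maps $U$ into $V$. This poset contains $(\emptyset,1)$. It is directed, since two subobjects can be pulled back to a common product and intersected, and $x$ preserves finite limits.

As $x$ preserves jointly epimorphic families, each element of $x(E)$ is the image of some $e_d$ under a map $G_d\to E$. This gives surjectivity. If two maps $U_p\to E$ agree on $u_p$, their equalizer defines an index $p'\geq p$ at which they become equal. This gives injectivity.
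\end{proof}

Thus $x\cong\colim_p\E(U_p,-)$, and the Yoneda lemma gives a bijection
\begin{equation}\label{eq:yoneda}
\{r:x\ultrato(y_i)_{i:\nu}\}\stackrel{\sim}\longrightarrow\lim_{q\in P}\int_{i:\nu}y_i(U_q),\qquad r\longmapsto(r(u_q))_{q\in P}.
\end{equation}

Until the end of Section \ref{sec:germs}, we fix a \emph{small} set $X$ of points, a point $x\in X$, and a neighborhood basis $(U_p,u_p)_{p\in P}$ of $x$.

\begin{cons}\label{cons:S}
Consider the small set
\[S\coloneqq\{(p,y,v): p\in P,\ y\in X,\ v\in y(U_p)\},\]
whose elements we write $s=(p_s,y_s,v_s)$. Its \emph{tails} are the subsets $S_q\coloneqq\{s:p_s\geq q\}$. Let $K\subseteq\beta(S)$ be the closed, hence compact, set of ultrafilters containing every tail. For $\mu\in K$, the families $(v_s^q)_{s:\mu}$ are defined and compatible as $q$ varies. By \eqref{eq:yoneda} there is a unique ultraarrow
\[g_\mu:x\ultrato(y_s)_{s:\mu}\qquad\text{with}\qquad g_\mu(u_q)=(v_s^q)_{s:\mu}\ \text{ for all }q.\]
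More generally, given an ultrafamily $(h(i))_{i:\nu}$ in $S$, we say that $r:x\ultrato(y_{h(i)})_{i:\nu}$ is \emph{traced by $h$} if
\[r(u_q)=(v_{h(i)}^q)_{i:\nu}\ \text{ for all }q.\]
By our convention, this includes the condition that $p_{h(i)}\geq q$ for $\nu$-all $i$.
\end{cons}

\begin{lem}\label{lem:S}\leavevmode
\begin{enumerate}
\item\label{it:tail} A subset of $S$ that is $\mu$-large for every $\mu\in K$ contains a tail.
\item\label{it:trace} If $r$ is traced by $(h(i))_{i:\nu}$, then $\mu\coloneqq h_*\nu$ belongs to $K$ and $r=h^\#g_\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise its complement meets every tail. Since $P$ is directed, the complement and the tails then lie in a common ultrafilter, which belongs to $K$.

(ii) Every tail is $\mu$-large, and $r$ and $h^\#g_\mu$ agree on every $u_q$. Apply \eqref{eq:yoneda}.
\end{proof}

\section{Germs of an ultrasheaf}\label{sec:germs}

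We now fix an ultrasheaf $A$ on $X$ and prove the stalk formula. By a \emph{partial section} we mean a family $b=(b_s\in A_{y_s})$ defined on some subset of $S$.

\begin{lem}\label{lem:glue}
For every $a\in A_x$ there is a partial section $b$ such that
\[A(r)(a)=(b_{h(i)})_{i:\nu}\]
whenever $r$ is traced by $(h(i))_{i:\nu}$.
\end{lem}
\begin{proof}
For $\mu\in K$ put $a_\mu\coloneqq A(g_\mu)(a)$, and say that a partial section $b$ \emph{fits} $\mu$ if $a_\mu=(b_s)_{s:\mu}$. By Lemma \ref{lem:S}\ref{it:trace} and the compatibility of $A$ with reindexing, it suffices to find one $b$ that fits every $\mu\in K$.

Each $\mu\in K$ is fitted by some $b$, namely any representative of $a_\mu$. We claim that there is then a $T\in\mu$ such that $b$ fits every $\nu\in K$ containing $T$. If not, choose for each $T\in\mu$ some $\nu_T\in K$ that contains $T$ and is not fitted by $b$. Let $\lambda$ be a final ultrafilter on the set $\mu$, ordered by reverse inclusion. Any $\mu$-large set is $\nu_T$-large for $\lambda$-all $T$, so the projection $\pi(T,s)\coloneqq s$ is a map of ultrafilters $\sum_{T:\lambda}\nu_T\to\mu$. The composite $(g_{\nu_T})_{T:\lambda}\circ\delta_\lambda$ sends $u_q$ to $((v_s^q)_{s:\nu_T})_{T:\lambda}$. It is thus traced by $\pi$, and so equals $\pi^\#g_\mu$. Letting both act on $a$, we get
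\[(a_{\nu_T})_{T:\lambda}=\pi^\#a_\mu=\big((b_s)_{s:\nu_T}\big)_{T:\lambda}.\]
So $b$ fits $\nu_T$ for $\lambda$-all $T$, a contradiction.

By the claim and the compactness of $K$, there are subsets $T_1,\dots,T_n\subseteq S$ and partial sections $b^1,\dots,b^n$ such that every $\nu\in K$ contains some $T_k$, and $b^k$ fits every $\nu\in K$ containing $T_k$. Let $b$ be $b^k$ on $T_k\setminus(T_1\cup\dots\cup T_{k-1})$. Every $\nu\in K$ contains one of these disjoint pieces, so $b$ fits $\nu$.
\end{proof}

\begin{Thm}\label{thm:germs}
The following map is bijective:
\[\colim_{p\in P}\Hom(\ev(U_p),A)\longrightarrow A_x,\qquad\sigma\longmapsto\sigma_x(u_p).\]
\end{Thm}
\begin{proof}
\emph{Injectivity.} Let $\sigma,\tau:\ev(U_q)\to A$ send $u_q$ to the same element $a$. For every $\mu\in K$, condition \eqref{eq:morphism} applied to $g_\mu$ gives
\[(\sigma_{y_s}(v_s^q))_{s:\mu}=A(g_\mu)(a)=(\tau_{y_s}(v_s^q))_{s:\mu}.\]
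By Lemma \ref{lem:S}\ref{it:tail}, $\sigma_{y_s}(v_s^q)=\tau_{y_s}(v_s^q)$ on some tail $S_p$ with $p\geq q$. Hence $\sigma$ and $\tau$ have the same restriction to $\ev(U_p)$.

\emph{Surjectivity.} Let $a\in A_x$, and let $b$ be given by Lemma \ref{lem:glue}. Call $s=(p,y,v)$ \emph{good} if $b_s$ is defined and, for every ultraarrow $f:y\ultrato(z_t)_{t:\nu}$,
\begin{equation}\label{eq:good}
f(v)=(w_t)_{t:\nu}\quad\Longrightarrow\quad A(f)(b_s)=(b_{(p,z_t,w_t)})_{t:\nu}.
\end{equation}

Let $\mu\in K$; we show that $\mu$-all $s$ are good. We have $A(g_\mu)(a)=(b_s)_{s:\mu}$, and in particular $b_s$ is defined for $\mu$-all $s$. If the good elements do not form a $\mu$-large set, we can choose for $\mu$-all $s$ an ultraarrow $f_s:y_s\ultrato(z_{s,t})_{t:\nu_s}$ violating \eqref{eq:good}. Write $f_s(v_s)=(w_{s,t})_{t:\nu_s}$. By naturality of the $f_s$, the composite $r\coloneqq(f_s)_{s:\mu}\circ g_\mu$ sends $u_q$ to $((w_{s,t}^q)_{t:\nu_s})_{s:\mu}$, so it is traced by $(s,t)\mapsto(p_s,z_{s,t},w_{s,t})$. Computing $A(r)(a)$ by the composition axiom and by Lemma \ref{lem:glue}, we get
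\[\big(A(f_s)(b_s)\big)_{s:\mu}=A(r)(a)=\big((b_{(p_s,z_{s,t},w_{s,t})})_{t:\nu_s}\big)_{s:\mu}.\]
So $f_s$ satisfies \eqref{eq:good} for $\mu$-all $s$, a contradiction.

By Lemma \ref{lem:S}\ref{it:tail}, all elements of some tail $S_q$ are good. This says exactly that, for each $p\geq q$, the formula
\[\sigma^p_y(v)\coloneqq b_{(p,y,v)}\]
defines a morphism $\sigma^p:\ev(U_p)\to A$. Finally, let $\lambda$ be a final ultrafilter on $P$. The diagonal $\delta_\lambda$ is traced by $p\mapsto(p,x,u_p)$, so Lemma \ref{lem:glue} gives $\sigma^p_x(u_p)=a$ for $\lambda$-all $p$, and in particular for some $p\geq q$.
\end{proof}

\section{The reconstruction theorem}\label{sec:reconstruction}

What remains is formal. We first treat small separating sets of points, and then remove both hypotheses.

\begin{prop}\label{prop:small}
If $X$ is a small separating set of points of $\E$, then $\ev:\E\to\vSh(X)$ is an equivalence.
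\end{prop}
\begin{proof}
By Lemma \ref{lem:cocont}, $\ev$ has a right adjoint $\Gamma$, with unit $\eta$ and counit $\epsilon$. Let $A$ be an ultrasheaf, let $x\in X$, and choose a neighborhood basis of $x$ by Lemma \ref{lem:basis}. The composite
\[\colim_p\Hom(\ev(U_p),A)\;\cong\;\colim_p\E(U_p,\Gamma A)\;\cong\;x(\Gamma A)\xrightarrow{\ (\epsilon_A)_x\ }A_x\]
sends $\sigma$ to $\sigma_x(u_p)$, so it is bijective by Theorem \ref{thm:germs}. Hence $\epsilon$ is invertible. By the triangle identity $\epsilon_{\ev(E)}\circ\ev(\eta_E)=\id$, so is $\ev(\eta_E)$ for every $E$. Since $X$ is separating, $\eta_E$ is invertible too.
\end{proof}

\begin{defn}[{\cite[Definition 8.1]{Saa}}]
For a small set $Y$ of points, $\E_{\res Y}$ is the subtopos in the surjection--embedding factorization $\Set^Y\twoheadrightarrow\E_{\res Y}\hookrightarrow\E$. For a class $X$ of points, $\E_{\res X}$ is the union of the $\E_{\res Y}$ over all small $Y\subseteq X$.
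\end{defn}

This union is attained. Indeed, the subtopoi of the form $\E_{\res Y}$ form a small set; choose one $Y$ for each of them, and let $X_0$ be the union of the chosen sets. Then $\E_{\res X}=\E_{\res{X_0}}$. So every point of $X$ factors through $\E_{\res X}$, and the small set $X_0\subseteq X$ is separating for $\E_{\res X}$.

\begin{Thm}\label{thm:main}
Let $X$ be any class of points of a topos $\E$, and let $j:\E_{\res X}\hookrightarrow\E$ be the embedding. There is an equivalence $\E_{\res X}\simeq\vSh(X)$ under which $j^*$ corresponds to $\ev:\E\to\vSh(X)$. In particular $\ev$ is an equivalence if $X$ is separating, and
\[\E\stackrel{\sim}\longrightarrow\vUlt(\vpt(\E),\Set)\]
if $\E$ has enough points.
\end{Thm}
\begin{proof}
Each $x\in X$ has the form $x'\circ j^*$ for a point $x'$ of $\E_{\res X}$. Since $j^*$ has a fully faithful right adjoint, precomposition with $j^*$ is fully faithful on $\Set$-valued functors. So $X$ has the same ultraarrows, hence the same ultrasheaves, whether we regard it as a class of points of $\E$ or of $\E_{\res X}$. The evaluation functor of $\E$ is that of $\E_{\res X}$ precomposed with $j^*$. For the first assertion we may therefore assume that $\E=\E_{\res X}$, so that $X$ contains a small separating set $X_0$, and show that $\ev$ is an equivalence.

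Let $Y$ range over the small sets with $X_0\subseteq Y\subseteq X$. By Proposition \ref{prop:small}, applied to $Y$ and to $X_0$, each restriction $\vSh(Y)\to\vSh(X_0)$ is an equivalence. Given $A,B\in\vSh(X)$, a morphism between their restrictions to $X_0$ thus extends uniquely to each $Y$. These extensions are compatible by uniqueness, and every ultraarrow of $X$ lies in some $Y$, so they assemble into a unique extension to $X$. Hence the restriction $R:\vSh(X)\to\vSh(X_0)$ is fully faithful. As $R\circ\ev$ is an equivalence by Proposition \ref{prop:small}, both $R$ and $\ev$ are equivalences.

For the last assertions, if $X$ is separating for $\E$, then $j^*$ reflects isomorphisms, and so the embedding $j$ is an equivalence.
\end{proof}

The difficult half of \cite[Theorem 2.11]{Saa}, which is an input to the proof given there, now comes out as a consequence.

\begin{cor}
Let $\pi:Z\to T$ be a continuous map. Suppose that, for every $e\in Z$, each ultrafilter converging to $\pi(e)$ has exactly one lift $\nu$ converging to $e$, and that $\pi$ is injective on a $\nu$-large set. Then $\pi$ is \'etale.
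\end{cor}
\begin{proof}
Regard $T$ as a separating set of points of its topos of sheaves. Applying \eqref{eq:yoneda} to open neighborhoods, we see that there is exactly one ultraarrow $x\ultrato(y_s)_{s:\mu}$ if $(y_s)_{s:\mu}$ converges to $x$, and none otherwise. On an \'etale space, it sends an element $e$ over $x$ to the unique family over $(y_s)_{s:\mu}$ that converges to $e$.

Such a family also exists uniquely for $e\in Z$ over $x$. Indeed, let $\nu$ be the lift of $y_*\mu$ converging to $e$, and let $\pi$ be injective on $W\in\nu$. A family over $(y_s)_{s:\mu}$ converges to $e$ if and only if it pushes $\mu$ forward to $\nu$, and this holds exactly for the family $((\pi|_W)^{-1}(y_s))_{s:\mu}$. Convergence is stable under reindexing and sums, so by uniqueness the fibers of $\pi$ form an ultrasheaf. By Theorem \ref{thm:main} it is isomorphic to $\ev(F)$ for an \'etale space $F$. The resulting bijection $Z\to F$ over $T$ preserves and reflects the convergence of ultrafamilies, so it is a homeomorphism.
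\end{proof}

\section{Conclusion}

The reconstruction theorem amounts to the fact that the fibers of an ultrasheaf are its stalks. Proving this takes one compactness argument and two applications of the composition axiom: the first shows that a representative of $a_\mu$ remains valid near $\mu$, and the second that the glued section respects ultraarrows. Since coherent topoi have enough points, Theorem \ref{thm:main} contains Lurie's form of conceptual completeness, as explained in \cite[Remark 8.4]{Saa}.

Both applications of the composition axiom select a family of counterexamples, and so use the axiom of choice. The question raised in \cite[Section 8]{Saa}, whether the ultrafilter principle alone suffices, is not settled by our argument.

\end{document}
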